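\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathscr{R}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cA}{\mathscr{A}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On products of five symmetries]{On products of five symmetries in type $II_1$ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be a von Neumann algebra of type $II_1$. Bhat, Nayak and Shankar proved that each unitary in $\cR$ is a product of six symmetries in $\cR$. We give a short proof of their theorem, which in fact uses only five symmetries. It rests on one $2\times 2$ matrix identity and on the fact, also proved here, that a unitary commutes with some projection equivalent to its complement. Nothing is assumed about the center or the predual of $\cR$. The optimal bound, four, is due to Wang, Wang and Zhang, whose argument is considerably longer.
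\end{abstract}

\maketitle

\section{Introduction}

The problem of factoring unitaries into \emph{symmetries} (self-adjoint unitaries) grew out of Kadison's work \cite{Kad52} on the unitary groups of factors. Halmos and Kakutani \cite{HK} found that four symmetries always suffice on an infinite-dimensional Hilbert space, while three do not. Four also suffice in every properly infinite von Neumann algebra, by Fillmore \cite{Fil}, and for unitary matrices of determinant $\pm1$, by Radjavi \cite{Rad}.

Type $II_1$ took longer. For factors, Broise \cite{Bro} showed that finitely many symmetries suffice, and the analysis of his proof by Dowerk and Thom \cite[Theorem 3.1]{DT} yields the bound sixteen. Bhat, Nayak and Shankar \cite[Theorem 3.9]{BNS} obtained the bound six for all type $II_1$ von Neumann algebras. Recently Wang, Wang and Zhang \cite{WWZ} reached the optimal bound four by proving that every unitary in such an algebra is a commutator of two unitaries. Their proof combines an iteration under norm control of logarithms, a theorem of Wen, Fang and Yao on scalar compressions, the irrational rotation algebra, and disintegration over the center.

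The purpose of this article is to give a simpler proof of the six-symmetry theorem. For a type $II_1$ von Neumann algebra $\cR$, we establish the following.
\begin{enumerate}[(i)]
\item {[}Proposition \ref{prop:main}{]} For each unitary $V\in\cR$ there are symmetries $S,T\in\cR$ and unitaries $C,D\in\cR$, unitarily equivalent in $\cR$, such that $CV=SDT$.
\item {[}Theorem \ref{thm:main}{]} Each unitary in $\cR$ is a product of five, and hence of six, symmetries in $\cR$.
\end{enumerate}

As in \cite{BNS}, we cut a unitary into blocks of geometrically decreasing size and pass an error term from each block to the next. Passing on errors in this way goes back to Broise (see \cite[Section 3]{DT}), and it has an additive counterpart in \cite{FH}. In \cite{BNS} the incoming and outgoing errors must occupy orthogonal parts of a block. This is arranged by a $3\times3$ factorization involving four symmetries, with a $2\times2$ factorization nested inside one entry, and the pieces are then regrouped across blocks. Here the two errors may overlap. We collect the incoming errors in $C$ and the outgoing ones in $D$, and we need to know only that $C$ and $D$ are unitarily equivalent. As a result the $3\times 3$ step disappears, and each step of the recursion is one use of the identity \eqref{eq:basic}. One more line of matrix algebra leads from (i) to (ii). That line is a variant of the passage from commutators to four symmetries in \cite[Proposition 3.10]{BNS} and \cite[Section 3]{WWZ}. No result of these two papers is used in our proofs.

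\medskip
\noindent{\bf Notation}: We write $I$ for the identity of the algebra at hand, $\sim$ for Murray--von Neumann equivalence, and $\tau$ for the center-valued trace of $\cR$. We use the following textbook facts (see \cite[Chapters 6 and 8]{KR}).
\begin{itemize}
\item The map $\tau$ is faithful, normal and linear over the center, and $\tau(I)=I$. Projections $E,F\in\cR$ are equivalent if and only if $\tau(E)=\tau(F)$.
\item The algebra $\cR$ has no non-zero abelian projection, and $E\cR E$ is of type $II_1$ for each non-zero projection $E\in\cR$.
\item Partial isometries in $\cR$ with mutually orthogonal initial projections and mutually orthogonal final projections sum, in the strong-operator topology, to a partial isometry in $\cR$. Block-diagonal sums are multiplied block by block.
\end{itemize}
Since $I$ is a symmetry and conjugates of symmetries are symmetries, the set of products of $n$ symmetries increases with $n$ and is invariant under unitary conjugation.

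\section{Products of five symmetries in a type $II_1$ von Neumann algebra}

Throughout this section, $\cR$ is a type $II_1$ von Neumann algebra.

\subsection{Halving a unitary}

The first lemma is well known (see \cite[Corollary 3.15]{Kad84}) and is also the starting point of \cite{BNS}. For completeness we include a proof, modeled on Lindenstrauss's proof \cite{Lin} of Lyapunov's convexity theorem.

\begin{lem}\label{lem:half}
Each unitary $U\in\cR$ commutes with a projection $E\in\cR$ such that $E\sim I-E$.
\end{lem}

\begin{proof}
Let $\cA$ be a maximal abelian self-adjoint subalgebra of $\cR$ containing $U$; it contains the center. The set $\{H\in\cA : -I\le H\le I,\ \tau(H)=0\}$ is non-empty, convex and ultraweakly compact, so it has an extreme point $H$. It suffices to show that $H^2=I$, for then $E:=\frac12(I+H)$ is a projection in $\cA$ with $\tau(E)=\tau(I-E)$.

If $H^2\neq I$, the spectral projection $P$ of $H$ for some interval $[-1+\varepsilon,1-\varepsilon]$, $\varepsilon>0$, is non-zero. For self-adjoint $X\in\cA$, the self-adjoint element $Y:=\tau(P)XP-\tau(XP)P$ of $\cA P$ has trace $0$. Thus $H\pm\delta Y$ lie in our set for small $\delta>0$, and extremality gives $Y=0$. Hence $\tau(P)(XL-LX)=0$ for all $L\in P\cR P$. Multiplication by $\tau(P)$ is injective on $P\cR P$, because the kernel projection $Z$ of $\tau(P)$ satisfies $\tau(ZP)=0$ and so $ZP=0$. Therefore $P\cR P$ commutes with $\cA$, and by maximality it lies in $\cA$. So $P$ is a non-zero abelian projection, which is impossible.
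\end{proof}

\begin{remark}\label{rem:matrix}
A partial isometry from $E$ to $I-E$ identifies $\cR$ with $M_2(\cN)$, where $\cN=E\cR E$. Under this identification $U=\diag(A,B)$ for unitaries $A,B\in\cN$. For any unitaries $A,B\in\cN$ we have
\begin{equation}\label{eq:basic}
\begin{bmatrix} A&0\\ 0&B\end{bmatrix}
=\begin{bmatrix} 0&I\\ I&0\end{bmatrix}
\begin{bmatrix} I&0\\ 0&AB\end{bmatrix}
\begin{bmatrix} 0&B\\ B^*&0\end{bmatrix},
\end{equation}
and the two outer factors are symmetries. In particular, $\diag(A,A^*)$ is a product of two symmetries.
\end{remark}

Thus two symmetries confine a unitary to half of the space (compare \cite[Lemma 3.7]{BNS}).

\begin{lem}\label{lem:fold}
For each unitary $U\in\cR$ there are a projection $G\in\cR$ with $G\sim I-G$, a unitary $K$ of $G\cR G$, and symmetries $S,T\in\cR$ such that $U=S(K+I-G)T$.
\end{lem}

\begin{proof}
Write $U=\diag(A,B)$ and read \eqref{eq:basic} with $G=\diag(0,I)$ and $K=\diag(0,AB)$.
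\end{proof}

\subsection{Decomposition of a unitary into five symmetries}

\begin{prop}\label{prop:main}
For each unitary $V\in\cR$ there are symmetries $S,T\in\cR$ and unitaries $C,D,W\in\cR$ such that
\[
CV=SDT \qquad\text{and}\qquad WDW^*=C .
\]
\end{prop}

\begin{proof}
Halve $V$ by Lemma \ref{lem:half}, call one half $F_1$, halve the restriction of $V$ to the other half, and continue. This gives mutually orthogonal projections $F_1,F_2,\ldots$ commuting with $V$, with $\tau(F_n)=2^{-n}I$. Their sum has trace $I$, so it equals $I$.

We define unitaries $C_n$ of $F_n\cR F_n$ recursively, starting from $C_1:=F_1$. Given $C_n$, apply Lemma \ref{lem:fold} to the unitary $C_nV$ of $F_n\cR F_n$ to get
\begin{equation}\label{eq:step}
C_nV=S_n\,(K_n+F_n-G_n)\,T_n .
\end{equation}
Here $S_n,T_n$ are symmetries of $F_n\cR F_n$, the projection $G_n\le F_n$ has trace $2^{-n-1}I$, and $K_n$ is a unitary of $G_n\cR G_n$. As $\tau(G_n)=\tau(F_{n+1})$, there is a partial isometry $W_n\in\cR$ from $G_n$ to $F_{n+1}$. Put $C_{n+1}:=W_nK_nW_n^*$.

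Now let $G_0:=I-\sum_{n\ge1}G_n$ and
\[
C:=\sum_{n\ge1}C_n,\qquad D:=G_0+\sum_{n\ge1}K_n,\qquad S:=\sum_{n\ge1}S_n,\qquad T:=\sum_{n\ge1}T_n .
\]
Then $C,D$ are unitaries, $S,T$ are symmetries, and summing \eqref{eq:step} over $n$ gives $CV=SDT$. Finally $\tau(G_0)=\frac12I=\tau(F_1)$, so there is a partial isometry $W_0\in\cR$ from $G_0$ to $F_1$. The operator $W:=\sum_{n\ge0}W_n$ is unitary, and
\[
WDW^*=F_1+\sum_{n\ge1}C_{n+1}=C. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Each unitary in a type $II_1$ von Neumann algebra $\cR$ is a product of five symmetries in $\cR$, and hence also of six.
\end{thm}

\begin{proof}
Write the unitary as $U=\diag(A,B)\in M_2(\cN)$, as in Remark \ref{rem:matrix}. Proposition \ref{prop:main}, applied to $AB$ in the type $II_1$ algebra $\cN$, gives $CAB=SDT$ with $S,T$ symmetries and $D$ unitarily equivalent to $C$ in $\cN$. Put $X:=SCA$. Then $A=C^*SX$ and $XB=DT$, so
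\begin{equation}\label{eq:five}
\begin{bmatrix} A&0\\ 0&XBX^*\end{bmatrix}
=\begin{bmatrix} C^*&0\\ 0&D\end{bmatrix}
\begin{bmatrix} S&0\\ 0&T\end{bmatrix}
\begin{bmatrix} X&0\\ 0&X^*\end{bmatrix}.
\end{equation}
The middle factor on the right is a symmetry. The first factor is unitarily equivalent to $\diag(C^*,C)$, so by Remark \ref{rem:matrix} the first and last factors are each a product of two symmetries. The left side is the conjugate of $U$ by $\diag(I,X)$. Hence $U$ is a product of five symmetries.
\end{proof}

\section{Products of five symmetries in other von Neumann algebras}

\begin{cor}
If a von Neumann algebra $\cM$ has no non-zero finite type $I$ direct summand, then each unitary in $\cM$ is a product of five symmetries in $\cM$.
\end{cor}

\begin{proof}
Such an algebra is the direct sum of a type $II_1$ algebra and a properly infinite algebra, either of which may be absent. Theorem \ref{thm:main} applies to the first. In the second, each unitary is a product of four symmetries by \cite{Fil}, and we take $I$ as a fifth.
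\end{proof}

Our argument does not recover the bound four of \cite{WWZ}. The middle factor in \eqref{eq:five} disappears if one can take $S=T=I$ in Proposition \ref{prop:main}. This amounts to writing $V$ as the commutator $C^*W^*CW$, which is what \cite{WWZ} achieves. For $V=\lambda I$, with $\lambda$ not a root of unity, it already requires a pair of unitaries in $\cR$ satisfying an irrational rotation relation. We close with the question this suggests.

\begin{qn}
Granted the case of central unitaries, can the symmetries $S$ and $T$ be removed from Proposition \ref{prop:main} by an argument about as short as the one above?
\end{qn}

\begin{thebibliography}{99}

\bibitem{BNS} B.~V.~R. Bhat, S.~Nayak and P.~Shankar, \emph{On products of symmetries in von Neumann algebras}, J. Operator Theory \textbf{92} (2024), 579--596. Numbering follows arXiv:2204.00009.

\bibitem{Bro} M.~Broise, \emph{Commutateurs dans le groupe unitaire d'un facteur}, J. Math. Pures Appl. (9) \textbf{46} (1967), 299--312.

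\bibitem{DT} P.~A. Dowerk and A.~Thom, \emph{Bounded normal generation and invariant automatic continuity}, Adv. Math. \textbf{346} (2019), 124--169; arXiv:1506.08549.

\bibitem{FH} T.~Fack and P.~de~la Harpe, \emph{Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues}, Ann. Inst. Fourier (Grenoble) \textbf{30} (1980), no.~3, 49--73.

\bibitem{Fil} P.~A. Fillmore, \emph{On products of symmetries}, Canad. J. Math. \textbf{18} (1966), 897--900.

\bibitem{HK} P.~R. Halmos and S.~Kakutani, \emph{Products of symmetries}, Bull. Amer. Math. Soc. \textbf{64} (1958), 77--78.

\bibitem{Kad52} R.~V. Kadison, \emph{Infinite unitary groups}, Trans. Amer. Math. Soc. \textbf{72} (1952), 386--399.

\bibitem{Kad84} R.~V. Kadison, \emph{Diagonalizing matrices}, Amer. J. Math. \textbf{106} (1984), 1451--1468.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

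\bibitem{Lin} J.~Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. \textbf{15} (1966), 971--972.

\bibitem{Rad} H.~Radjavi, \emph{Products of hermitian matrices and symmetries}, Proc. Amer. Math. Soc. \textbf{21} (1969), 369--372.

\bibitem{WWZ} L.~Wang, Z.~Wang and Y.~Zhang, \emph{Unitary commutators and four symmetries in type $\mathrm{II}_1$ algebras}, arXiv:2612.01119 (2026).

\end{thebibliography}

\end{document}
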